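\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sun}{\mathbb S^1}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\codim}{\operatorname{codim}}

\title[Moduli of CR submersions by approximation]{Kuranishi type moduli spaces by holomorphic approximation along a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32G07, 32V05, 57R30}

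\begin{document}

\begin{abstract}
Meersseman (2012) extended Kuranishi's Theorem to Levi-flat CR manifolds fibering properly over the circle, by mapping a neighborhood of a loop of complex structures onto a finite-dimensional leaf space. We give a short proof, in which the foliation comes from one holomorphic section of a submersion with finite-dimensional fibers. The section is found by a contraction on a thin tube. We also show that the leaf space cannot always be Hausdorff, as was originally asserted, and that one more dimension always suffices to make it so.
\end{abstract}

\maketitle

\section{Introduction.}

Kuranishi showed in 1962 that the small deformations of a compact complex manifold are all induced from one family over a finite-dimensional analytic space \cite{Ku1,Ku2,Ku3}. In the form given to it by Douady \cite{Do1}, this result describes the space $\I$ of all complex structures on a smooth manifold. Near each point, $\I$ is the product of the Kuranishi space with a piece of an orbit of the diffeomorphism group.\smallskip

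Meersseman \cite{Me1} passed from points to loops. A proper CR submersion over the circle is given by a path $c_0$ in $\I$ which closes up through the monodromy. His main result \cite[Theorem 10.1]{Me1} maps a neighborhood of this loop analytically onto a finite-dimensional space $K_{c_0}$ of prescribed embedding dimension, the fibers being the leaves of a foliation by pieces of orbits. Nearby CR structures are then described by loops in $K_{c_0}$. His proof builds foliated charts from a space $L$ of vector fields, slides the local transversals together by an induction with several cases, and ends with a quotient by the monodromy. We know of no other proof.\smallskip

In this paper we obtain the result (Theorem \ref{main}) from a section of a submersion. The diffeomorphisms onto the fibers of a Kuranishi family form a space which submerses onto an open set of $\I$ with \emph{finite-dimensional} fibers. Such spaces can be glued end to end along $c_0$, and a generic holomorphic section of the result defines the foliation. There is no induction, no transversal has to be moved, and the monodromy is one gluing among the others.\smallskip

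Our statement should be compared with the original one on three points.
\begin{enumerate}
\item[(a)] It is claimed in \cite{Me1} that $K_{c_0}$ is Hausdorff. \emph{This is false in general}, already for curves (Proposition \ref{counter}). We obtain the announced leaf space, with the announced dimension, in all cases, as a possibly non-Hausdorff analytic space. We prove that it is Hausdorff under condition \eqref{T} below, which always holds if one dimension is added. This is the addition that \cite{Me1} makes for non-trivial CR bundles.
\item[(b)] The recipe of \cite{Me1} for the plaques needs an integrability property of $L$ which is not established there. We construct a foliation with the required charts by other means. Our treatment of the leaf space applies to any such foliation (Remark \ref{Lremark}).
\item[(c)] As in \cite{Me1}, the path is first normalized by moving it along the orbits. We ask that it be immersed, where \cite{Me1} asks that it have no self-intersection. This puts no restriction on the CR submersion.
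\end{enumerate}

Enlarging Kuranishi spaces by vector spaces and assembling them into a leaf space are ideas of \cite{Me1}. The space of diffeomorphisms onto the fibers is Douady's. Our analytic tool, Proposition \ref{approx}, is a Hilbert manifold version of approximation on totally real curves. In finite dimension this goes back to H\"ormander and Wermer \cite{HW}; see \cite{Ch,FFW} for maps into manifolds, and \cite{AZ} for tubes around analytic discs in Hilbert manifolds. We prove it with the Cauchy transform and a fixed point, as Nijenhuis and Woolf \cite{NW} construct small holomorphic discs.\smallskip

Sections \ref{notations} and \ref{setting} fix the vocabulary, and section \ref{outline} gives the plan of the proof. Section \ref{Kuranishi} recalls Kuranishi's Theorem. The foliation is built in section \ref{foliationsection}, with the approximation result deferred to section \ref{proofapprox}. The main Theorem is in section \ref{mainsection} and the counterexample in section \ref{example}.

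\section{Notations and preliminaries.}
\label{notations}

\subsection{General notations}
Let $X$ be a compact connected smooth manifold, $\E$ the space of its almost complex structures and $\I$ the subspace of integrable ones. For $J\in\I$ we write $X_J=(X,J)$. We denote by $A^p$ the space of $(0,p)$-forms with values in the tangent bundle of $X_J$, by $H^p$ the cohomology of $(A^\bullet,\db)$, and by $h^p(J)$ its dimension.

We complete $\E$ in a Sobolev class $W_2^r$ with $r$ large, and $A^p$ in $W_2^{r+1-p}$, keeping the same letters. Then $\E$ is a complex Hilbert manifold and $\I$ is an analytic subspace in the sense of \cite{Do2}. At a smooth $J$, we have $T_J\I=\ker\db\subset A^1$. As in \cite{Me1}, analytic maps of spaces of smooth structures are restrictions of analytic maps of the completions.

Analytic spaces may be non-reduced. Those produced by a gluing or a quotient are Hausdorff only when we say so. A path in an analytic space is smooth if it is smooth in local embeddings. A \emph{submersion} is a morphism which is locally a projection $S\times W\to S$, with $W$ open in a Hilbert space. By the implicit function theorem, a morphism $S\times W\to S\times W'$ over $S$ is a submersion wherever its differential along $W$ is onto.

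\subsection{Families and diffeomorphisms}
A \emph{family} is a proper submersion $\K\to K$ of finite-dimensional analytic spaces whose fibers $\K_k$ are diffeomorphic to $X$. Let $D(\K)$ be the set of pairs $(k,f)$, where $f:X\to\K_k$ is a diffeomorphism of class $W_2^{r+1}$. Define
$$
p:D(\K)\to K,\qquad \delta:D(\K)\to\I
$$
by letting $p(k,f)=k$ and letting $\delta(k,f)$ be the pull-back by $f$ of the complex structure of $\K_k$. We use the following standard facts (\cite{Do1}; see also \cite[\S 3]{Me2}).
\begin{enumerate}
\item[(D1)] $D(\K)$ is a Hilbert analytic space, its formation commutes with base change, and $p$ is a submersion. Where $f$ is smooth, $D(\K)$ is locally $K\times W$ with $W$ open in $A^0$, and smooth diffeomorphisms correspond to smooth vector fields.
\item[(D2)] The map $\delta$ is analytic. Its differential along the fibers of $p$ is $\db:A^0\to A^1$.
\item[(D3)] By elliptic regularity, $f$ is smooth if and only if $\delta(k,f)$ is.
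\end{enumerate}
A smooth diffeomorphism of $X$ acts on $D(\K)$ by composition. The map $p$ is invariant and $\delta$ is equivariant.

\subsection{Gluing along a loop}

\begin{lemma}
\label{compact}
Let $C$ be a compact subset of a topological space $Y$.
\begin{enumerate}
\item[(i)] A local homeomorphism from $Y$ to a Hausdorff space which is injective on $C$ is injective near $C$.
\item[(ii)] If $Y$ is locally Hausdorff and distinct points of $C$ have disjoint neighborhoods, then $C$ has a Hausdorff neighborhood.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs of distinct points with the same image, respectively with no disjoint neighborhoods, form a closed subset of $Y\times Y$. It misses $C\times C$, hence $V\times V$ for some neighborhood $V$ of $C$.
\end{proof}

Divide $\Sun=\mathbb R/\mathbb Z$ into arcs $I_j=[t_{j-1},t_j]$, where $0=t_0<\dots<t_k=1$, $k\geq3$, and indices are taken modulo $k$. A \emph{chain} consists of metrizable analytic spaces $Y_j$, paths $y_j$ in $Y_j$ defined on open arcs containing $I_j$, and germs of isomorphisms
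$$
g_j:(Y_j,y_j(t_j))\to(Y_{j+1},y_{j+1}(t_j))\quad\text{with}\quad g_j\circ y_j=y_{j+1}\text{ near }t_j.
$$

\begin{lemma}
\label{chain}
Assume that $y_j(t_{j-1})\neq y_j(t_j)$ for at least two indices $j$. Identify $x$ with $g_j(x)$ for $x$ in a small enough open neighborhood $V_j$ of $y_j(t_j)$. The result is an analytic space $Y$ containing each $Y_j$ as an open subspace, and the $y_j|_{I_j}$ form a loop $y$. If all the $y_j$ are injective, then $y$ is injective and has a Hausdorff neighborhood.
\end{lemma}

\begin{proof}
Take $V_j$ disjoint from $g_{j-1}(V_{j-1})$ whenever $y_j(t_{j-1})\neq y_j(t_j)$. A string of identifications without backtracking cannot pass through such a $Y_j$. As there are two of them, it never returns to the piece it started from. So each $Y_j$ embeds, and two points are related by at most one string. This gives the analytic structure.

Let the $y_j$ be injective. Each string is then a single $g_j^{\pm1}$. We may take $V_j$ so small that $g_j$ is a homeomorphism between the closures of $V_j$ and $g_j(V_j)$, and that $g_j(y_j(t))=y_{j+1}(t)$ whenever $t\in I_j$ and $y_j(t)\in\overline{V_j}$. Suppose that $y(t)$ and $y(t')$ have no disjoint neighborhoods. If $t,t'$ lie in the same $I_j$, then $y_j(t)=y_j(t')$. Otherwise, up to symmetry, $t\in I_j$, $t'\in I_{j+1}$, $y_j(t)\in\overline{V_j}$ and $g_j(y_j(t))=y_{j+1}(t')$, so that $y_{j+1}(t)=y_{j+1}(t')$. In both cases $t=t'$. Now apply Lemma \ref{compact}(ii).
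\end{proof}

\section{Setting.}
\label{setting}

\subsection{Proper CR submersions}
A \emph{proper CR submersion} $\mathcal X_0\to\Sun$ is a smooth bundle with fiber $X$, together with complex structures on the fibers which vary smoothly. It is presented by its monodromy $\phi$ and a smooth path $c_0:\mathbb R\to\I$ of smooth structures with $c_0(t+1)=\phi_*c_0(t)$. It is a \emph{CR bundle} if all its fibers are biholomorphic, which by \cite{FG} is the same as being locally trivial. We write $h^p(t)$ for $h^p(c_0(t))$, and $\rho(t)\in H^1$ for the Kodaira--Spencer class, that is the class of $c_0'(t)$.

\begin{hypothesis}
\label{hyp}
Either $c_0$ is constant and $\phi=\Id$, or $c_0'$ never vanishes.
\end{hypothesis}

The second alternative can always be arranged. After an isotopy, $\phi$ is the identity near a point $x$. The values of $c_0$ at $x$ then form a loop of complex structures on $T_xX$. Since $\mathrm{GL}(T_xX)$ acts transitively on these, a loop of diffeomorphisms fixing $x$ and supported near $x$ makes that loop immersed.

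If $c_0$ is constant, let $U_\phi$ be a neighborhood of it in $\E$. Otherwise, apply Lemma \ref{chain} to a fine subdivision, with $Y_j=\E$, $y_j=c_0$, $g_j=\Id$ for $j<k$ and $g_k=\phi_*^{-1}$. We get a Hausdorff complex manifold $U_\phi$ in which $c_0$ is an embedded loop. When $c_0$ has no self-intersection, it agrees near $c_0$ with the manifold $U_\phi$ of \cite[\S 4.1]{Me1}, by Lemma \ref{compact}(i). We write $U_\phi\cap\I$ for its subspace of integrable structures.

\subsection{Foliations}
In the next definition all structures and vector fields are smooth.

\begin{definition}
\label{foldef}
An \emph{$m$-foliation} of an open subset of $U_\phi\cap\I$ is a covering by open sets $O_i$ with analytic isomorphisms $O_i\simeq K_i\times W_i$. Here $K_i$ is finite-dimensional, and $W_i$ is convex and open in a closed complex subspace of codimension $m$ of some $A^0$. The projections $p_i:O_i\to K_i$, whose fibers are the \emph{plaques}, must satisfy the following.
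\begin{enumerate}
\item[(i)] Near each point of $O_i\cap O_j$, we have $p_j=g\circ p_i$ for a local isomorphism $g$.
\item[(ii)] Each plaque lies in an orbit of $\Diff^0(X)$. Its tangent space at $J$ is $\db L_J$, where $L_J\subset A^0$ is closed of codimension $m$ and $L_J\cap H^0=0$.
\end{enumerate}
The \emph{leaves} are the classes of the equivalence relation generated by the plaques.
\end{definition}

Two points of a leaf define biholomorphic manifolds. Since $\db L_J$ has codimension $m-h^0(J)$ in $\db A^0$, the embedding dimension of $K_i$ at $p_i(J)$ is
\begin{equation}
\label{dim}
\dim\,(\ker\db/\db L_J)=h^1(J)+m-h^0(J).
\end{equation}

\begin{remark}
\label{Lremark}
In \cite{Me1} one fixes a closed space $L$ of vector fields, of finite complex codimension, containing no non-zero holomorphic field of any $X_{c_0(t)}$. Thus $\codim L\geq\max h^0(t)$. An $L$-foliation \cite[Theorem 7.2, Definition 7.4]{Me1} is an atlas $K_i\times W$, with $W$ open in $L$, whose plaques lie in orbits and are preserved by the changes of charts. Closed subspaces of the same finite codimension are isomorphic, so an $m$-foliation with $m=\codim L$ gives such an atlas. The plaques proposed in \cite{Me1} are the sets $\exp(W)\cdot J$. That they fit together is an integrability condition on $L$, which is not checked there, and we do not use them. Whenever they do define a foliation of $U_\phi\cap\I$, Proposition \ref{leaf} applies to it as well.
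\end{remark}

\section{Outline of the proof.}
\label{outline}

Fix $m\geq\max h^0(t)$. For the product $\K$ of a Kuranishi family with $\C^{m-h^0}$, the map $\delta$ is locally a submersion with $m$-dimensional fibers. This property determines the germ of the family (Lemma \ref{normal}), so the spaces $D(\K)$ can be chained along $c_0$. The resulting space is foliated by the fibers of $p$. A holomorphic section of $\delta$ transverse to these fibers pulls them back to an $m$-foliation near $c_0$. We choose the $1$-jet of such a section along $c_0$ by general position, and realize it approximately by Proposition \ref{approx}. The leaf space is then obtained by chaining the transversals.

\section{Kuranishi's Theorem as the existence of a submersion.}
\label{Kuranishi}

\begin{theorem}[Kuranishi \cite{Ku2,Ku3}, Douady \cite{Do1}]
\label{Kur}
For each smooth $J\in\I$ there is a family $\K_J\to K_J$, with fiber $X_J$ over a point $0$, which has the following properties.
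\begin{enumerate}
\item[(i)] Given a family $\K\to K$ and a biholomorphism $f:X_J\to\K_k$, there are a germ $g:(K,k)\to(K_J,0)$ and an isomorphism $\K\simeq g^*\K_J$ which induces $f^{-1}$ on $\K_k$.
\item[(ii)] Near $(0,\Id)$, the map $\delta:D(\K_J)\to\I$ is a submersion with fibers of dimension $h^0(J)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is usually stated after restriction to a complement of $H^0$ in $A^0$. Here is how the form above is read off from Kuranishi's equations. Near $J$, the space $\I$ is defined in $A^1$ by the vanishing of $F(\omega)=\db\omega-\frac12[\omega,\omega]$. The equation $\db^*F=0$ defines a manifold $N$ tangent to $\ker\db$. In $N$, the space $\I$ is cut out by the harmonic part $h$ of $F$, which has finitely many components. Finally $K_J=N_0\cap\I$, where $N_0=N\cap\ker\db^*$ is finite-dimensional.

Extend $\delta:K_J\times W\to\I$ to a holomorphic map $\tilde\delta:N_0\times W\to N$ which is the inclusion on $N_0\times\{0\}$. Its differential $(\alpha,\xi)\mapsto\alpha+\db\xi$ is onto, with kernel $H^0$. As $\delta$ maps into $\I$, we have $h(\tilde\delta(k,\xi))=a(k,\xi)h(k)$ for a holomorphic matrix $a$. Replacing $a$ by $a-a(\cdot,0)+\Id$ makes it invertible near the origin. Hence $\tilde\delta^{-1}(\I)=K_J\times W$, and (ii) follows.
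\end{remark}

The next lemma is a form of the familiar fact that a versal family is the product of the minimal one with a manifold.

\begin{lemma}
\label{normal}
Let $z=(k,f)\in D(\K)$, with $J=\delta(z)$ smooth. Assume that $\delta$ is a submersion near $z$, with fibers of dimension $m$. Then the germ of the family $\K$ at $k$ is isomorphic to that of $\K_J\times\C^{m-h^0(J)}$ at the origin, by an isomorphism which induces $f^{-1}$ on $\K_k$.
\end{lemma}

\begin{proof}
Take $g$ as in Theorem \ref{Kur}(i), so that $D(\K)=K\times_{K_J}D(\K_J)$. The second projection $G$ commutes with $\delta$, sends $z$ to $(0,\Id)$, and its differential is the identity on $A^0$. By (D2), $H^0$ is tangent to the fibers of $\delta$ at both points. By Theorem \ref{Kur}(ii), it is the whole tangent space to the fiber at $(0,\Id)$. So $G$ is a submersion at $z$, with fibers of dimension $m-h^0(J)$. The same holds for $g$, which is the pull-back of $G$ by a local section of $D(\K_J)\to K_J$ through $(0,\Id)$.
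\end{proof}

\section{Foliation of a neighborhood of a path.}
\label{foliationsection}

The following result is proved in section \ref{proofapprox}.

\begin{proposition}
\label{approx}
Let $q:M\to B$ be a holomorphic submersion of complex Hilbert manifolds, with $m$-dimensional fibers and $B$ Hausdorff. Let $z$ be a smooth loop in $M$ such that $c=q\circ z$ is an embedding. Let $\sigma_t:T_{c(t)}B\to T_{z(t)}M$ be complex linear right inverses of $dq$, smooth in $t\in\Sun$, with $\sigma_t(c'(t))=z'(t)$.

Then there are holomorphic sections $s_\epsilon$ of $q$, each defined near $c(\Sun)$, such that $s_\epsilon(c(t))\to z(t)$ and $d_{c(t)}s_\epsilon\to\sigma_t$ uniformly in $t$ as $\epsilon\to0$.
\end{proposition}

\begin{theorem}
\label{foliation}
Assume that $c_0'$ never vanishes, and let $m\geq\max h^0(t)$. Then some neighborhood of $c_0$ in $U_\phi\cap\I$ carries an $m$-foliation. If moreover
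\begin{equation}
\label{T}
\text{for every }t,\qquad h^0(t)<m\quad\text{or}\quad\rho(t)\neq0,
\end{equation}
the foliation can be chosen so that $c_0$ is nowhere tangent to the leaves.
\end{theorem}

\begin{proof}
\emph{Step 1: the submersion.} Multiply the Kuranishi family of each $X_{c_0(t)}$ by $\C^{m-h^0(t)}$. By Theorem \ref{Kur}(ii) and compactness, we get a subdivision $(I_j)$, families $\K_j\to K_j$, and open subsets
$$
D_j\simeq(O_j\cap\I)\times\mathbb B
$$
of $D(\K_j)$ on which $\delta$ is the first projection. Here $O_j\subset U_\phi$ is a neighborhood of $c_0(I_j)$ and $\mathbb B$ is the unit ball of $\C^m$. Let $p_j:D_j\to K_j$ be the restriction of $p$.

Apply Lemma \ref{normal} at the points $(c_0(t_j),0)$ of $D_j$ and of $D_{j+1}$; at $t_k=1$, first transport $D_1$ by $\phi$. The two germs of families are isomorphic. This yields germs of isomorphisms $\psi_j:D_j\to D_{j+1}$ between these points, and $g_j:K_j\to K_{j+1}$ between their images, with
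$$
\psi_j(J,w)=(J,\chi_j(J,w)),\qquad p_{j+1}\circ\psi_j=g_j\circ p_j.
$$
Extend $\chi_j$ to a holomorphic germ on $O_j\times\mathbb B$. Then $\psi_j$ becomes a germ of biholomorphism. Choose smooth paths $w_j$ in $\mathbb B$ with $w_j(t)=0$ near $t_j$ and $w_j(t)=\chi_{j-1}(c_0(t),0)$ near $t_{j-1}$.

The manifolds $O_j\times\mathbb B$, the paths $(c_0,w_j)$ and the germs $\psi_j$ form a chain. Lemma \ref{chain} gives a manifold $M$, a submersion $q:M\to U_\phi$ and a loop $z$ lifting $c_0$. The subspace $D=q^{-1}(U_\phi\cap\I)$ is the union of the $D_j$. At a point of $D$ lying over a smooth structure, set
$$
V=\ker dq\subset TM,\qquad P=\ker dp_j\subset TD\subset TM.
$$
The space $P$ does not depend on $j$. It is a copy of $A^0$ on which $dq=\db$. In particular $V\cap P=H^0$.\smallskip

\emph{Step 2: the lift.} Under condition \eqref{T}, we arrange that $z'(t)\notin P$ for all $t$. For a lift $(c_0,w)$ of $c_0$, the derivative of $p_j(c_0,w)$ has the form $a(t,w)+b(t,w)w'$, with $b=dp_j|_V$ complex linear. If it vanishes, then $c_0'(t)\in\db A^0$, that is $\rho(t)=0$. Hence $h^0(t)<m$, so $V\not\subset P$ and $b\neq0$. The $1$-jets of lifts to be avoided thus lie locally in submanifolds of real codimension two. By Thom's jet transversality theorem, a small perturbation of $z$ avoids them.\smallskip

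\emph{Step 3: the jet.} Complex Hilbert bundles over the circle are trivial, because the linear group is connected. So we may write
$$
z^*TM=\C z'\oplus E\oplus\C^m,
$$
the last factor being $V$. For $\ell\in\mathrm{Hom}(E,\C^m)$, the space $H_\ell=\C z'\oplus\mathrm{graph}(\ell)$ is a complement of $V$. Let $\Omega_t$ be the set of $\ell$ for which $H_\ell+P=TM$ at $z(t)$. This means that $(\alpha,y,w)\mapsto w-\ell(y)$ maps $P$ onto $\C^m$.

The condition is open in $(t,\ell)$. The set $\Omega_t$ is not empty, since the image of $P$ in $E$ has infinite dimension. It is connected, since its complement is defined by the vanishing of complex determinants. Hence there is a smooth loop $\ell(t)\in\Omega_t$: take it constant on the arcs of a fine subdivision, except near each division point $t$, where it runs quickly along a path in $\Omega_t$. Let $\sigma_t$ be the right inverse of $dq$ with image $H_{\ell(t)}$.\smallskip

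\emph{Step 4: the foliation.} Let $s=s_\epsilon$ be given by Proposition \ref{approx}, and let $S$ be its image, a submanifold of codimension $m$ in $M$. For small $\epsilon$, we have $TS+P=TM$ along $s\circ c_0$. Under \eqref{T} we also have $(s\circ c_0)'\notin P$. The section $s$ identifies a neighborhood of $c_0$ in $U_\phi\cap\I$ with $S\cap D$. We claim that the maps $p_j\circ s$ define the foliation.

Near $s(c_0(t))$, write $D=K_j\times W$ as in (D1). Then $S\cap D$ is given by $m$ equations whose differential along $W$ is onto, with kernel $\Lambda=TS\cap P$. Choose a complement of $\Lambda$ in $A^0$ spanned by smooth vector fields. By the implicit function theorem, $S\cap D$ is locally the graph of an analytic map from $K_j\times\Lambda$ to this complement. This gives a product chart with projection $p_j\circ s$. By (D1) and (D3), smooth structures correspond to smooth elements of $\Lambda$, so the chart restricts to smooth structures.

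Condition (i) of Definition \ref{foldef} holds thanks to the $g_j$. A plaque consists of the pull-backs of one complex manifold by a connected set of diffeomorphisms, so it lies in an orbit of $\Diff^0(X)$. Its tangent space at $J$ is $\db L_J$, where $L_J=TS\cap P$ at $s(J)$. This space has codimension $m$ in $A^0$, and $L_J\cap H^0\subset TS\cap V=0$. This is condition (ii).
\end{proof}

\section{Proof of Proposition \ref{approx}.}
\label{proofapprox}

We construct a holomorphic tube in $M$ which follows $z$ and $\sigma$, and then invert its projection to $B$. Trivialize
$$
z^*TM=\mathcal H:=\C e\oplus E\oplus\C^m
$$
in such a way that $z'=e$, the image of $\sigma_t$ is $\C e\oplus E$, and $\ker dq=\C^m$.\smallskip

\emph{Moving charts.} Cover the loop by finitely many holomorphic charts $\varphi_i$, and let $(\beta_i)$ be a subordinate partition of unity on $\Sun$. The map
$$
x\longmapsto\sum_i\beta_i(t)\,(d_{z(t)}\varphi_i)^{-1}\bigl(\varphi_i(x)-\varphi_i(z(t))\bigr)\in\mathcal H
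$$
is holomorphic near $z(t)$, and its differential at $z(t)$ is the identity. By compactness, its inverse $\kappa_t$ is defined on a ball of $\mathcal H$ independent of $t$. It is smooth in $(t,v)$ and holomorphic in $v$. Set
$$
Y(t,v)=(d_v\kappa_t)^{-1}\,\partial_t\kappa_t(v).
$$
Then $Y$ is holomorphic in $v$ and $Y(t,0)=e$. On a smaller ball, $Y$ is $C$-Lipschitz in $v$, with $C$ independent of $t$.\smallskip

\emph{The tube.} Let $Z_\epsilon$ be the cylinder of points $\tau=t+i\theta\in\C/\mathbb Z$ with $|\theta|<\epsilon$, and let $E_\epsilon$ be the ball of radius $\epsilon$ in $E$. We look for a holomorphic map $F:Z_\epsilon\times E_\epsilon\to M$ of the form
$$
F(\tau,y)=\kappa_t(v),\qquad v=i\theta e+y+u(\tau,y),
$$
with $u$ holomorphic in $y$. The equation $\partial_tF+i\partial_\theta F=0$ reads $Y(t,v)+2\partial_{\bar\tau}v=0$, that is
\begin{equation}
\label{dbar}
\partial_{\bar\tau}u=\tfrac12\bigl(e-Y(t,i\theta e+y+u)\bigr).
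\end{equation}
Consider the Cauchy transform of the cylinder,
$$
Tg(\tau,y)=\int_{Z_\epsilon}\cot\bigl(\pi(\tau-\zeta)\bigr)\,g(\zeta,y)\,d\mathrm{Area}(\zeta).
$$
It acts on the Banach space of bounded continuous maps $Z_\epsilon\times E_\epsilon\to\mathcal H$ which are holomorphic in $y$. Its norm is at most $\nu=\int_{Z_{2\epsilon}}|\cot\pi\zeta|$, which tends to $0$ with $\epsilon$ because the kernel is locally integrable. On the ball $\|u\|\leq\epsilon$, the map
$$
u\longmapsto\tfrac12T\bigl(e-Y(t,i\theta e+y+u)\bigr)
$$
is bounded by $3C\nu\epsilon/2$ and is $C\nu/2$-Lipschitz. For small $\epsilon$ it therefore has a fixed point, and $\|u\|=o(\epsilon)$.

Recall that $Tg$ is locally H\"older in $\tau$ when $g$ is bounded, and that it is $C^1$ with $\partial_{\bar\tau}Tg=g$ when $g$ is also locally H\"older. So $u$ solves \eqref{dbar}, and $F$ is holomorphic.\smallskip

\emph{The section.} Fix $t_0\in\Sun$; all estimates are uniform in $t_0$. By Taylor's formula, $\kappa_{t_0}^{-1}\kappa_t(v)=(t-t_0)e+v+O(\epsilon^2)$ when $t-t_0$ and $v$ are $O(\epsilon)$. Hence
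\begin{equation}
\label{estimate}
\kappa_{t_0}^{-1}F(\tau,y)=(\tau-t_0)e+y+o(\epsilon)\qquad\text{for }|\tau-t_0|<\epsilon,\ \|y\|<\epsilon.
\end{equation}
The restriction of $q\circ\kappa_{t_0}$ to $\C e\oplus E$ is a chart of $B$ centered at $c(t_0)$. In this chart, $q\circ F$ is also $(\tau-t_0)e+y+o(\epsilon)$. By the Cauchy inequalities, both error terms have differential $o(1)$ on the half-size domain $|\tau-t_0|<\epsilon/2$, $\|y\|<\epsilon/2$.

So $q\circ F$ is biholomorphic from this domain onto its image. It takes the value $c(t_0)$ there at a unique point $a(t_0)$, which is at distance $o(\epsilon)$ from $(t_0,0)$. Uniqueness makes $a$ continuous. Since $q\circ F\circ a=c$ is injective, Lemma \ref{compact}(i) shows that $q\circ F$ maps a neighborhood of $a(\Sun)$ biholomorphically onto a neighborhood of $c(\Sun)$. Set $s_\epsilon=F\circ(q\circ F)^{-1}$. The required convergence follows from \eqref{estimate} and from the bounds on the differentials.\qed

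\section{The Kuranishi type moduli space of a proper CR submersion.}
\label{mainsection}

From now on all structures are smooth.

\begin{proposition}
\label{leaf}
Assume that $c_0'$ never vanishes. Consider any $m$-foliation near $c_0$ such that $c_0$ is not everywhere tangent to the leaves. Then $c_0$ has arbitrarily small neighborhoods $U$ in $U_\phi\cap\I$ whose leaf space $K$ is an analytic space, the quotient map being locally one of the $p_i$. If $c_0$ is nowhere tangent to the leaves, $U$ can be chosen so that $K$ is Hausdorff.
\end{proposition}

\begin{proof}
Subdivide the circle so that each $c_0(I_j)$ lies in a chart $p_j:O_j\to K_j$. The spaces $K_j$, the paths $\gamma_j=p_j\circ c_0$ and the changes of charts at the points $c_0(t_j)$ form a chain. Some $\gamma_j$ is not constant. After adding division points, we thus have $\gamma_j(t_{j-1})\neq\gamma_j(t_j)$ for two indices. Let $K^\sharp$ be the space given by Lemma \ref{chain}.

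The loop $c_0$ is embedded in a Hausdorff space. So the arcs $c_0(I_j)$ have arbitrarily small neighborhoods $U_j\subset O_j$ which meet only when they are consecutive, with $U_j\cap U_{j+1}$ as close to $c_0(t_j)$ as we wish. The $p_j$ then define a submersion $p$ from $U=\bigcup U_j$ to $K^\sharp$. It is constant on the leaves of $U$, so $p=\bar p\circ\Xi$, where $\Xi:U\to K$ is the quotient map.

The map $\Xi$ is open, because saturating an open set by the plaques of a chart gives an open set. For a small product chart $K'\times W'\subset U$, the induced map $K'\to K$ is therefore continuous and open. It is injective because its composition with $\bar p$ is. Hence $\bar p$ is a local homeomorphism, and we pull back the analytic structure of $K^\sharp$ to $K$.

If $c_0$ is nowhere tangent to the leaves, the $\gamma_j$ are immersions, hence injective for a fine subdivision. By Lemma \ref{chain}, $p\circ c_0$ is injective, and we may choose $U$ so that $p$ takes its values in a Hausdorff open set. By Lemma \ref{compact}(i), $\bar p$ is injective on an open neighborhood of the loop $\Xi\circ c_0$, which is therefore Hausdorff. Replace $U$ by the preimage of this neighborhood, which is a union of leaves.
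\end{proof}

\begin{theorem}
\label{main}
Let $\mathcal X_0$ be a proper CR submersion, presented by $(\phi,c_0)$ satisfying Hypothesis {\rm\ref{hyp}}. Let $m\geq\max h^0(t)$ be an integer, the inequality being strict if $\mathcal X_0$ is a CR bundle and $c_0$ is not constant. After shrinking $U_\phi$, there are a finite-dimensional analytic space $K_{c_0}$ and a surjective analytic map
$$
\Xi_\phi:U_\phi\cap\I\longrightarrow K_{c_0}
$$
with the following properties.
\begin{enumerate}
\item[(i)] The embedding dimension of $K_{c_0}$ at $\Xi_\phi(c_0(t))$ is $h^1(t)+m-h^0(t)$.
\item[(ii)] $K_{c_0}$ is the leaf space of an $m$-foliation of $U_\phi\cap\I$, and $\Xi_\phi$ is the quotient map. In particular, $\Xi_\phi(J)=\Xi_\phi(J')$ implies that $X_J$ and $X_{J'}$ are biholomorphic.
\item[(iii)] $K_{c_0}$ is Hausdorff if $c_0$ is constant or if \eqref{T} holds, and so whenever $m>\max h^0(t)$.
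\end{enumerate}
\end{theorem}

\begin{proof}
If $c_0$ is constant, this is Kuranishi's Theorem. Indeed, take a single piece $M=O\times\mathbb B$ in the proof of Theorem \ref{foliation}, and an affine section transverse to $P$. Step 4 then gives one foliated chart, which is all we need.

Otherwise, take the foliation of Theorem \ref{foliation}. If $\mathcal X_0$ is not a CR bundle, $c_0$ is not everywhere tangent to the leaves, for it would then lie in one leaf. If $\mathcal X_0$ is a CR bundle, \eqref{T} holds and $c_0$ is nowhere tangent to them. In both cases Proposition \ref{leaf} gives (ii) and (iii), and (i) is \eqref{dim}.
\end{proof}

\begin{remark}
To recover \cite[Theorem 10.1]{Me1}, let $L$ be as in Remark \ref{Lremark}. Take $m=\codim L+1$ if $\mathcal X_0$ is a non-trivial CR bundle; this is the codimension of the hyperplane $L'\subset L$ used there. Take $m=\codim L$ in all other cases, a trivial bundle being presented by a constant path as in \cite{Me1}. Then (i) and (ii) are the two assertions of that theorem, and $C^\infty(\Sun,K_{c_0})$ is the Kuranishi type moduli space of $\mathcal X_0$. The codimension of $L$ need not be minimal.
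\end{remark}

\section{An example with non-separated leaves.}
\label{example}

We show that the Hausdorff property in Theorem \ref{main} needs some hypothesis. Let $X$ be an oriented surface of genus $g\geq4$ and $\mathcal T$ its Teichm\"uller space. The projection $\varpi$ from positively oriented complex structures to $\mathcal T$ is a holomorphic submersion whose fibers are the orbits of $\Diff^0(X)$ \cite{EE}. In $\mathcal T$, the curves with non-trivial automorphisms form an analytic subset of codimension $g-2\geq2$ \cite{Ra}.

Let $\iota\neq\Id$ be an automorphism of a curve $X_{J_0}$. It fixes $\varpi(J_0)$ and acts non-trivially on $\mathcal T$. Choose a smooth path $(J_t)_{t\in[0,1]}$ with $J_t=J_{1-t}$, with $J_t=J_0$ for small $t$, and with $X_{J_{1/2}}$ not isomorphic to $X_{J_0}$. Gluing the ends by $\iota$ gives a proper CR submersion which is not a CR bundle. Move the path along the orbits to get an embedded path $c_0$. This changes neither $x(t)=\varpi(J_t)$ nor the isotopy class of the monodromy.

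Here $h^0=0$ and $h^1=3g-3$. The space $L$ of \cite{Me1} consists of all vector fields, and the plaques are open pieces of orbits. So \cite{Me1} predicts a Hausdorff leaf space of embedding dimension $3g-3$.

\begin{proposition}
\label{counter}
Let $\Xi$ be an analytic map from a neighborhood of $c_0$ in $U_\phi\cap\I$ to a Hausdorff analytic space $K$. Assume that $\Xi$ is constant on plaques, and that structures with the same image are biholomorphic. Then the embedding dimension of $K$ at $\Xi(c_0(0))$ is greater than $3g-3$.
\end{proposition}

\begin{proof}
Near $c_0(t)$, we have $\Xi=\lambda_t\circ\varpi$ for a holomorphic germ $\lambda_t:(\mathcal T,x(t))\to K$. As $t$ decreases from $1/2$ to $0$, both $\lambda_t$ and $\lambda_{1-t}$ continue $\lambda_{1/2}$ analytically along the same path $x(t)=x(1-t)$. Since $K$ is Hausdorff, continuation is unique, and $\lambda_0=\lambda_1$. The gluing of $U_\phi$ gives $\lambda_1\circ\iota=\lambda_0$. So $\lambda_0$ is invariant under $\iota$.

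Suppose that the germ of $K$ embeds in $\C^{3g-3}$, and view $\lambda_0$ as a map into that space. It is not injective near $x(0)$, so its Jacobian vanishes at $x(0)$, hence on a set of codimension at most one. This set contains a curve without non-trivial automorphisms. Near such a point, distinct points of $\mathcal T$ are non-isomorphic curves, so $\lambda_0$ is injective there. But an injective holomorphic map between manifolds of the same dimension has non-vanishing Jacobian. This is a contradiction.
\end{proof}

In this example, Theorem \ref{main} gives a non-Hausdorff leaf space of dimension $3g-3$ for $m=0$, and a Hausdorff one of dimension $3g-2$ for $m=1$. By Proposition \ref{counter}, the extra dimension cannot be avoided.

\begin{thebibliography}{99}

\bibitem{AZ} Anakkar, M.; Zagorodnyuk, A.
\emph{On Hilbert-Hartogs manifolds}.
arXiv:1112.2504.

\bibitem{Ch} Chakrabarti, D.
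\emph{Coordinate neighborhoods of arcs and the approximation of maps into (almost) complex manifolds}.
arXiv:math/0605496.

\bibitem{Do1} Douady, A.
\emph{Le probl\`eme des modules pour les vari\'et\'es analytiques complexes}.
S\'em. Bourbaki 277 (1964/65).

\bibitem{Do2} Douady, A.
\emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}.
Ann. Inst. Fourier 16 (1966), 1--95.

\bibitem{EE} Earle, C.J.; Eells, J.
\emph{A fibre bundle description of Teichm\"uller theory}.
J. Differential Geom. 3 (1969), 19--43.

\bibitem{FG} Fischer, W.; Grauert, H.
\emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}.
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

\bibitem{FFW} Forn\ae ss, J.E.; Forstneri\v c, F.; Wold, E.F.
\emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka-Weil, and Mergelyan}.
arXiv:1802.03924.

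\bibitem{HW} H\"ormander, L.; Wermer, J.
\emph{Uniform approximation on compact sets in $\C^n$}.
Math. Scand. 23 (1968), 5--21.

\bibitem{Ku1} Kuranishi, M.
\emph{On the locally complete families of complex analytic structures}.
Ann. of Math. 75 (1962), 536--577.

\bibitem{Ku2} Kuranishi, M.
\emph{New proof for the existence of locally complete families of complex structures}.
Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, Berlin, 1965, 142--154.

\bibitem{Ku3} Kuranishi, M.
\emph{Deformations of compact complex manifolds}.
Presses de l'Universit\'e de Montr\'eal, Montr\'eal, 1971.

\bibitem{Me1} Meersseman, L.
\emph{Kuranishi type moduli spaces for proper CR submersions fibering over the circle}.
arXiv:1210.1244. All references are to the arXiv text.

\bibitem{Me2} Meersseman, L.
\emph{Kuranishi and Teichm\"uller}.
arXiv:1709.07237.

\bibitem{NW} Nijenhuis, A.; Woolf, W.B.
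\emph{Some integration problems in almost-complex and complex manifolds}.
Ann. of Math. 77 (1963), 424--489.

\bibitem{Ra} Rauch, H.E.
\emph{The singularities of the modulus space}.
Bull. Amer. Math. Soc. 68 (1962), 390--394.

\end{thebibliography}
\end{document}
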